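\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of travelling helices]{A short construction of travelling helical filaments in the incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'avila, del Pino, Musso and Wei proved by gluing that the Euler equations in $\R^3$ have smooth, rigidly moving solutions that concentrate on a helix, or on a regular polygon of helices, evolving by the binormal flow. We give a short proof of these results. The Biot--Savart law reduces the problem to a scalar integral equation with an explicit kernel, which we solve by maximizing an energy. Concentration then follows from the triangle inequality for a logarithmic distance. The proof uses no approximate solution, no linearization and no elliptic operator other than the Laplacian. The solutions are of class $C^\infty$, and their vorticity is supported in thin tubes.
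\end{abstract}

\maketitle

\section{Introduction}

The vorticity $\vec\omega$ of an ideal incompressible fluid filling $\R^3$ obeys the Euler equations
\begin{equation}\label{euler}
\vec\omega_t+({\bf u}\cdot\nabla)\vec\omega=(\vec\omega\cdot\nabla){\bf u},
\qquad {\bf u}=\curl\vec\psi,\qquad -\Delta\vec\psi=\vec\omega .
\end{equation}
A \emph{vortex filament} is a solution whose vorticity is concentrated in a tube of small radius $\ve$ around a moving curve $\Gamma$. A formal computation of Da Rios \cite{darios} predicts that, in the time variable $\tau=|\log\ve|\,t$, a filament of circulation $8\pi c$ follows the \emph{binormal flow}
\begin{equation}\label{bin}
\gamma_\tau=2c\,\gamma_s\times\gamma_{ss},
\end{equation}
where $\gamma(\cdot,\tau)$ parametrizes $\Gamma(\tau)$ by arclength. Jerrard and Seis \cite{js} derived this law for solutions that are assumed to stay concentrated. The \emph{vortex filament conjecture} asks for such solutions near a given solution of \eqref{bin}. For a travelling circle they are the thin vortex rings of Fraenkel \cite{fraenkel}.

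\medskip
This paper concerns helices. We write $x=(x',x_3)\in\C\times\R=\R^3$ and $Q_\theta x=(e^{i\theta}x',x_3)$. Fix $R>0$, $h\ne0$, $c\neq0$, and set $m=\sqrt{h^2+R^2}$. The helix $\Gamma(\tau)$ parametrized by
\begin{equation}\label{helix}
\gamma(s,\tau)=\Big(R\,e^{i(s-a_1\tau)/m},\ \frac{hs+b_1\tau}{m}\Big),
\qquad a_1=\frac{2ch}{m^2},\quad b_1=\frac{2cR^2}{m^2},
\end{equation}
solves \eqref{bin}. Its motion is rigid: $\gamma(s,\tau)=Q_{-a_2\tau}\gamma(s,0)+b_2\tau e_3$, where $a_2=a_1/m$ and $b_2=b_1/m$. We say that $\vec\omega_\ve$ \emph{moves with the helix} if the field $F(x,\tau)=\vec\omega_\ve(x,|\log\ve|^{-1}\tau)$ satisfies
\begin{equation}\label{rigid}
F(x,\tau)=Q_{-a_2\tau}F(Q_{a_2\tau}x-b_2\tau e_3,0),\qquad F(x+2\pi h e_3,\tau)=F(x,\tau).
\end{equation}
We denote by $\delta_\Gamma$ the arclength measure on a curve $\Gamma$ and by ${\bf t}_\Gamma$ its unit tangent. Weak convergence is tested against continuous, compactly supported vector fields.

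Our aim is a short proof of the following two theorems of D\'avila, del Pino, Musso and Wei \cite{ddmw}.

\begin{theorem}\label{teo1}
For every small $\ve>0$ there is a solution $\vec\omega_\ve\in C^\infty(\R^3\times\R)$ of \eqref{euler} that moves with the helix \eqref{helix}, such that for every $\tau\in\R$
\[
\vec\omega_\ve(\cdot,|\log\ve|^{-1}\tau)\rightharpoonup 8\pi c\,\delta_{\Gamma(\tau)}{\bf t}_{\Gamma(\tau)}\quad\text{as }\ve\to0 .
\]
\end{theorem}

Given an integer $k\ge1$, let $\Gamma_j(\tau)=Q_{2\pi(j-1)/k}\,\Gamma(\tau)$ for $j=1,\dots,k$.

\begin{theorem}\label{teo2}
For every small $\ve>0$ there is a solution $\vec\omega_\ve\in C^\infty(\R^3\times\R)$ of \eqref{euler} that moves with the helix \eqref{helix}, such that for every $\tau\in\R$
\begin{equation}\label{conv}
\vec\omega_\ve(\cdot,|\log\ve|^{-1}\tau)\rightharpoonup 8\pi c\sum_{j=1}^k\delta_{\Gamma_j(\tau)}{\bf t}_{\Gamma_j(\tau)}\quad\text{as }\ve\to0 .
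\end{equation}
\end{theorem}

The proof also shows that $\ve$ is the actual size of the core. We have $|\vec\omega_\ve|\le C\ve^{-2}$, and the vorticity is supported within distance $C\ve$ of $k$ helices of radius $R+O(|\log\ve|^{-1/2})$. The velocity tends to zero as $|x'|\to\infty$.

\begin{remark}\label{rem}
In \cite{ddmw} the limit is written with the constant $c$ in place of $8\pi c$. That version follows by relabelling the family, as we check at the end of Section \ref{final}. Also, the right-hand side of the first identity in \eqref{rigid} is printed in the 2020 preprint with $-\tau$ in place of $\tau$. The sign used here is the one for which the field follows $\Gamma(\tau)$ and not $\Gamma(-\tau)$.
\end{remark}

The proof in \cite{ddmw} starts from the helical reduction of Dutrifoy \cite{dutrifoy} and Ettinger and Titi \cite{et}. This gives a planar equation with variable coefficients that degenerate at infinity. A Liouville bubble is corrected several times, two linear theories are developed, and an inner--outer system is solved by a fixed point argument. Averkiou and Musso \cite{am} used the same method to obtain compactly supported cross-sections. Gluing gives the asymptotic profile of the core, which we do not study.

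We work instead with the Laplacian in three dimensions. If $\xi=(-x_2,x_1,h)$, then $\xi\cdot\vec\psi$ is a scalar stream function, and its kernel is an integral over one turn of a helix. The leading singularity of this kernel is all we need. We maximize an energy in an annulus, and write the stream function in terms of the mean distance to the vorticity, measured by
\[
\rho(x,y)=\log\big(1+|x^k-y^k|/\ve\big),\qquad x,y\in\C .
\]
A single test function shows that this mean distance is bounded at some point. The triangle inequality for $\rho$ then confines the whole support. The argument is the same for every $k$.

\medskip
Most of the ingredients have a history. The variational scheme is the vorticity method of Friedman and Turkington \cite{ft} and Turkington \cite{turk}, with a convex penalty as in Cao, Wang and Zhan \cite{cwz}. The closest earlier work is that of Cao and Wan \cite{cw2}, who applied this method to helical vortex patches in a pipe, after proving a structure theorem for Green's functions of operators in divergence form. For other solutions in pipes see \cite{cw1,qw}, and for non-smooth patches in the whole space see the references in \cite[Remark 1.2]{am}. The periodic Green's function was used for helical flows by Bronzi, Lopes Filho and Nussenzveig Lopes \cite{bln}. Integrals like the one in Lemma \ref{kernel} are estimated by Guo and Zhao \cite{gz} in their study of the evolution problem. Our contribution is to combine the explicit kernel with the vorticity method, and to condense Turkington's concentration estimates into the metric argument of Section \ref{concentration}.

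Besides basic functional analysis, we use only interior regularity for the Laplacian.

\section{Travelling waves with helical symmetry}

We identify $y\in\C$ with $(y,0)\in\R^3$ and set
\[
S_\theta x=Q_\theta x+h\theta e_3,\qquad \xi(x)=e_3\times x+he_3,\qquad \sigma(x)=|\xi(x)|=\sqrt{h^2+|x'|^2}.
\]
The screw motions $S_\theta$ are isometries, and $\partial_\theta S_\theta x=\xi(S_\theta x)=Q_\theta\xi(x)$. The map $(y,\theta)\mapsto S_\theta y$ is a diffeomorphism from $\C\times\R$ onto $\R^3$ with Jacobian $|h|$.

Let $\ell=2\pi|h|$. The Laplacian on $\C\times(\R/\ell\Z)$ has the fundamental solution
\[
N(x)=\frac1{4\pi|x|}+\frac1{4\pi}\sum_{n\ne0}\Big(\frac1{|x-n\ell e_3|}-\frac1{|n|\ell}\Big).
\]
The terms of the series are $O(n^{-2})$, locally uniformly in $x$. The function $N$ is even, $\ell$-periodic in $x_3$ and invariant under $Q_\theta$, and $N-\frac1{4\pi|x|}$ is harmonic for $|x_3|<\ell$. Moreover $|\nabla N(x)|\le\sum_{n\in\Z}|x-n\ell e_3|^{-2}\le C/|x'|$ for $|x'|\ge1$.

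Let $W$ be a bounded measurable function on $\C$ with compact support. Extend it to $\R^3$ by $W(S_\theta y)=W(y)$, and define
\begin{equation}\label{fields}
\vec\omega=\frac{W\xi}{|h|},\qquad
\vec\psi(x)=\int_\C\int_{-\pi}^{\pi}N(x-S_\theta y)\,\xi(S_\theta y)\,W(y)\,d\theta\,dy,\qquad
{\bf u}=\curl\vec\psi .
\end{equation}
Thus $\vec\psi=N*\vec\omega$ on $\C\times(\R/\ell\Z)$, where $\vec\omega$ has compact support. Hence $-\Delta\vec\psi=\vec\omega$, $\vec\psi\in C^{1,\alpha}_{\rm loc}$ for $0<\alpha<1$, and ${\bf u}\to0$ as $|x'|\to\infty$. Since $W$ is invariant under the volume-preserving flow of $\xi$, we have $\dv\vec\omega=0$ in distributions. It follows that $\dv\vec\psi=0$ and $\curl{\bf u}=\vec\omega$. The symmetries of $N$ give
\begin{equation}\label{equiv}
\vec\omega(S_\theta x)=Q_\theta\vec\omega(x),\qquad \vec\psi(S_\theta x)=Q_\theta\vec\psi(x).
\end{equation}
In particular, the scalar function
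\[
\GG W:=\xi\cdot\vec\psi
\]
is invariant under $S_\theta$.

\begin{prop}\label{criterion}
Let $V,\mu\in\R$, $g\in C^\infty(\R)$ and $\Psi=\GG W-\frac V2\sigma^2-\mu$. Suppose that $W=g(\Psi)$ in an open subset of $\C$ containing the support of $W$. Then $\vec\omega$ is smooth, and $\vec\omega(x-Vte_3)$ solves \eqref{euler}.
\end{prop}

\begin{proof}
By invariance under $S_\theta$, every point of $\R^3$ has a neighbourhood in which either $W=g(\Psi)$ or $W=0$. So $\vec\psi\in C^{n,\alpha}_{\rm loc}$ implies $\vec\omega\in C^{n,\alpha}_{\rm loc}$, and then $\vec\psi\in C^{n+2,\alpha}_{\rm loc}$. Starting from $n=1$, we find that all the fields are smooth. The same alternative shows that $\nabla W\times\nabla\Psi=0$ everywhere.

Differentiating \eqref{equiv} at $\theta=0$ gives $(\xi\cdot\nabla)\vec\psi=e_3\times\vec\psi$. Therefore
\[
\nabla(\xi\cdot\vec\psi)=\xi\times\curl\vec\psi+(\xi\cdot\nabla)\vec\psi+\vec\psi\times e_3=\xi\times{\bf u}.
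\]
Also $\frac12\nabla\sigma^2=\xi\times e_3$. The relative velocity ${\bf v}={\bf u}-Ve_3$ thus satisfies $\xi\times{\bf v}=\nabla\Psi$. Since $\vec\omega$ and ${\bf v}$ are divergence free,
\[
({\bf v}\cdot\nabla)\vec\omega-(\vec\omega\cdot\nabla){\bf v}=\curl(\vec\omega\times{\bf v})=|h|^{-1}\curl(W\nabla\Psi)=0 .
\]
This is \eqref{euler} for the fields \eqref{fields} evaluated at $x-Vte_3$.
\end{proof}

\section{The kernel of the stream function}

For $x\in\C$, formula \eqref{fields} gives $\GG W(x)=\int_\C G(x,y)W(y)\,dy$, where
\[
G(x,y)=\int_{-\pi}^{\pi}N(x-S_\theta y)\ \xi(x)\cdot\xi(S_\theta y)\,d\theta .
\]

\begin{lemma}\label{kernel}
We have $G(x,y)=G(y,x)=G(e^{i\beta}x,e^{i\beta}y)$ for all $\beta\in\R$. Uniformly for $x\neq y$ in a bounded subset of $\C$,
\begin{equation}\label{log}
G(x,y)=\frac{\sigma(x)}{2\pi}\log\frac1{|x-y|}+O(1).
\end{equation}
\end{lemma}

\begin{proof}
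The integrand is unchanged if the two points $x$ and $S_\theta y$ are exchanged, or are both moved by $S_{-\theta}$, or are both moved by $Q_\beta$. This gives the symmetries.

Write $\sigma=\sigma(x)$, $r=|x-y|$ and $r_\theta=|x-S_\theta y|$, with $|\theta|\le\pi$. From $r_\theta\ge|h\theta|$ and $r\le r_\theta+C|\theta|$ we get
\[
r+|\theta|\le Cr_\theta .
\]
From $|S_\theta x-S_\theta y|=r$ and $|x-S_\theta x|=\sigma|\theta|+O(\theta^2)$ we get
\[
r_\theta=r+\sigma|\theta|+O(r+\theta^2).
\]
Finally, $N(x-S_\theta y)=\frac1{4\pi r_\theta}+O(1)$ and $\xi(x)\cdot\xi(S_\theta y)=\sigma^2+O(r_\theta)$. As $\sigma\ge|h|$, the integrand equals
\[
\frac{\sigma^2}{4\pi r_\theta}+O(1)=\frac{\sigma^2}{4\pi(r+\sigma|\theta|)}+O\Big(1+\frac r{(r+|\theta|)^2}\Big).
\]
The first term on the right integrates to $\frac\sigma{2\pi}\log\frac{r+\pi\sigma}{r}$, and the integral of the error is bounded.
\end{proof}

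\section{Solving the scalar equation}

From now on $\ve$ is small, $\Lambda=|\log\ve|$ and $\zeta=e^{2\pi i/k}$. The constants in $C$ and $O(1)$ depend only on $R$, $h$ and $k$. We work in the annulus
\[
D=\{x\in\C:\ |\sigma(x)-m|\le\eta\},\qquad \eta=\frac{m-|h|}5 .
\]
It does not contain the origin, and it contains the circle $|x|=R$ in its interior. Let $\MM$ be the set of functions $W\in L^2(D)$, extended by zero to $\C$, such that
\[
0\le W\le\ve^{-2},\qquad W(\zeta x)=W(x),\qquad \int_DW=2\pi k .
\]

Fix $f\in C^\infty(\R)$ that equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and is strictly increasing on $[0,1]$. With $f^{-1}:[0,1]\to[0,1]$ the inverse of its restriction, set
\[
J(w)=\int_0^wf^{-1}(\ve^2s)\,ds,\qquad 0\le w\le\ve^{-2}.
\]
This function is convex, and $0\le J(w)\le w$. By inspection of the derivative, for each $a\in\R$,
\begin{equation}\label{young}
w\mapsto aw-J(w)\quad\text{attains its maximum only at } w=\ve^{-2}f(a).
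\end{equation}
We consider the energy
\[
E(W)=\int_D\Big(\frac12W\,\GG W-\frac{\Lambda}{4m}\sigma^2W-J(W)\Big)dx .
\]

\begin{prop}\label{existence}
The energy $E$ attains its maximum on $\MM$. For each maximizer $W$ there is $\mu\in\R$ such that, after changing $W$ on a null set,
\begin{equation}\label{EL}
W=\ve^{-2}f(\Psi)\quad\text{in }D,\qquad \Psi=\GG W-\frac{\Lambda}{4m}\sigma^2-\mu .
\end{equation}
\end{prop}

\begin{proof}
The set $\MM$ is nonempty, convex and weakly compact in $L^2(D)$. By \eqref{log} we have $G\in L^2(D\times D)$, so the quadratic term of $E$ is weakly continuous on $\MM$. The rest of $E$ is concave and continuous, hence weakly upper semicontinuous. So a maximizer $W$ exists.

Define $\Psi$ as in \eqref{EL}, with $\mu$ to be chosen, and let $\widetilde W=\ve^{-2}f(\Psi)$ in $D$. By Lemma \ref{kernel}, $\widetilde W(\zeta x)=\widetilde W(x)$. The integral of $\widetilde W$ is continuous in $\mu$ and takes the values $0$ and $\ve^{-2}|D|>2\pi k$. We can therefore choose $\mu$ so that $\widetilde W\in\MM$. For $0<s<1$, the symmetry of $G$, the convexity of $J$ and the equality $\int_D\widetilde W=\int_DW$ give
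\begin{align*}
0&\ge E\big(W+s(\widetilde W-W)\big)-E(W)\\
&\ge s\int_D\Big[\big(\Psi\widetilde W-J(\widetilde W)\big)-\big(\Psi W-J(W)\big)\Big]dx+o(s)\qquad\text{as }s\to0 .
\end{align*}
By \eqref{young}, the integrand is nonnegative and vanishes only where $W=\widetilde W$. Hence $W=\widetilde W$ almost everywhere.
\end{proof}

\section{Concentration of the maximizers}\label{concentration}

For $x,y\in D$ let
\[
d(x,y)=|x^k-y^k|=\prod_{j=1}^k|x-\zeta^jy|,\qquad \rho(x,y)=\log\Big(1+\frac{d(x,y)}\ve\Big).
\]
The points $\zeta^jy$ are uniformly separated, so all factors except the smallest lie between two positive constants. Thus
\begin{equation}\label{compare}
C^{-1}d(x,y)\le\min_j|x-\zeta^jy|\le Cd(x,y).
\end{equation}
To each $W\in\MM$ we associate a probability measure and a mean distance,
\[
d\nu=\frac{W\,dy}{2\pi k},\qquad P(x)=\int_D\rho(x,y)\,d\nu(y)\ \ge0 .
\]
The function $\rho$ satisfies the triangle inequality, because $d$ does and $1+a+b\le(1+a)(1+b)$ for $a,b\ge0$. Integrating it with respect to $\nu$ gives
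\begin{equation}\label{triangle}
|P(x)-P(z)|\le\rho(x,z)\le P(x)+P(z),\qquad x,z\in D .
\end{equation}

\begin{lemma}\label{expansion}
Uniformly for $W\in\MM$,
\begin{align}
\GG W&=\sigma\,(\Lambda-P)+O(1)\qquad\text{in }D,\label{GW}\\
\frac{E(W)}{2\pi k}&=\frac{m\Lambda}4-\int_D\Big(\frac\Lambda{4m}(\sigma-m)^2+\frac\sigma2P\Big)d\nu+O(1).\label{EW}
\end{align}
\end{lemma}

\begin{proof}
Since $W$ is symmetric, $\int\log|x-\zeta^jy|\,W(y)\,dy$ does not depend on $j$. Averaging over $j$ and using \eqref{log}, we get
\[
\GG W(x)=\sigma(x)\int_D\log\frac1{d(x,y)}\,d\nu(y)+O(1).
\]
Now $\log\frac1d=\Lambda-\rho+\log(1+\frac\ve d)$. The last term is nonnegative and, by \eqref{compare}, at most $C\sum_j\ve/|x-\zeta^jy|$. Its integral is bounded, because
\[
\int_D\frac{\ve\,W(y)}{|x-y|}\,dy\le\int_{|x-y|<\ve}\frac{dy}{\ve|x-y|}+\int_DW=2\pi+2\pi k .
\]
This proves \eqref{GW}. We obtain \eqref{EW} by inserting \eqref{GW} in $E$ and using $0\le J(W)\le W$ together with $\frac\sigma2-\frac{\sigma^2}{4m}=\frac m4-\frac{(\sigma-m)^2}{4m}$.
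\end{proof}

\begin{prop}\label{support}
For each maximizer $W$ there is $z\in D$ with $\big||z|-R\big|\le C\Lambda^{-1/2}$ such that $W$ is supported in the discs $B(\zeta^jz,C\ve)$, $j=1,\dots,k$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of $z$.} Consider the element of $\MM$ that equals $\ve^{-2}$ on the $k$ discs $B(\zeta^jR,\sqrt2\,\ve)$ and vanishes elsewhere. On its support, $|\sigma-m|\le C\ve$ and its mean distance is bounded. So the integral in \eqref{EW} is bounded for this function, and therefore also for the maximizer $W$. Consequently there is $z_0\in D$ with
\[
\Lambda(\sigma(z_0)-m)^2+P(z_0)\le C .
\]
For small $\ve$ the disc $B(z_0,2k\ve)$ lies in $D$. Its area exceeds $2\pi k\ve^2$, so $W$ cannot equal $\ve^{-2}$ throughout it. By \eqref{EL}, it contains a point $z$ with $\Psi(z)<1$. Using the first inequality in \eqref{triangle}, we have
\begin{equation}\label{z}
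\Psi(z)<1,\qquad P(z)\le C,\qquad |\sigma(z)-m|\le C\Lambda^{-1/2}.
\end{equation}
The last bound gives $\big||z|-R\big|\le C\Lambda^{-1/2}$, since $|z|^2-R^2=\sigma(z)^2-m^2$.

\smallskip
\emph{Step 2: the support is close to $z$.} Let $W(x)>0$. Then $\Psi(x)>0>\Psi(z)-1$. By \eqref{GW},
\[
\Psi=\Lambda\Big(\sigma-\frac{\sigma^2}{4m}\Big)-\sigma P-\mu+O(1)\qquad\text{in }D,
\]
and $s\mapsto s-\frac{s^2}{4m}$ is $1$-Lipschitz on $[0,2m]$. Comparing the values at $x$ and $z$, and using \eqref{z}, we find
\[
\sigma(x)P(x)\le\Lambda|\sigma(x)-\sigma(z)|+C .
\]
The second inequality in \eqref{triangle} now yields
\begin{equation}\label{key}
\log\Big(1+\frac{d(x,z)}\ve\Big)\le\frac{\Lambda}{m-\eta}\,|\sigma(x)-\sigma(z)|+C .
\end{equation}
We apply \eqref{key} twice. First, $|\sigma(x)-\sigma(z)|\le2\eta\le\frac12(m-\eta)$. The right-hand side is thus at most $\frac\Lambda2+C$, and $d(x,z)\le C\sqrt\ve$. Second, $\sigma$ is radial and Lipschitz, so \eqref{compare} now gives $|\sigma(x)-\sigma(z)|\le C\sqrt\ve$. The right-hand side of \eqref{key} is then bounded, and $d(x,z)\le C\ve$. By \eqref{compare}, this is the claim.
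\end{proof}

\section{Proof of Theorems \ref{teo1} and \ref{teo2}}\label{final}

Theorem \ref{teo1} is the case $k=1$ of Theorem \ref{teo2}. Let $W=W_\ve$ be a maximizer. Since $E$ and $\MM$ are invariant under rotations, we may assume that the point $z$ of Proposition \ref{support} is real and positive. For small $\ve$, the $k$ discs of that proposition are disjoint and compactly contained in the interior of $D$, and each carries mass $2\pi$. Hence
\begin{equation}\label{planar}
W_\ve\rightharpoonup2\pi\sum_{j=1}^k\delta_{\zeta^{j-1}R}\qquad\text{as }\ve\to0 .
\end{equation}
Moreover, by \eqref{EL}, Proposition \ref{criterion} applies with $g=\ve^{-2}f$ and $V=\Lambda/(2m)$. Let $\vec\omega$ be the field \eqref{fields}. Multiplying both the vorticity and the time variable by $4c$ preserves \eqref{euler}, so
\begin{equation}\label{solution}
\vec\omega_\ve(x,t)=4c\,\vec\omega\Big(x-\frac{2c}m|\log\ve|\,t\,e_3\Big)
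\end{equation}
is a smooth solution defined for all $t\in\R$. The bound on $|\vec\omega_\ve|$, the location of its support and the decay of the velocity stated in the introduction are immediate from the construction.

Since $ha_2+b_2=2c/m$, we have
\[
x-\frac{2c}m\tau e_3=S_{-a_2\tau}\big(Q_{a_2\tau}x-b_2\tau e_3\big).
\]
Together with \eqref{equiv}, this gives the first identity in \eqref{rigid}. The second is \eqref{equiv} with $\theta=2\pi$.

By \eqref{helix}, $\gamma(s+a_1\tau,\tau)=\gamma(s,0)+\frac{2c}m\tau e_3$. The curves $\Gamma_j(\tau)$ therefore undergo the same translation as \eqref{solution}, and it suffices to prove \eqref{conv} at $\tau=0$. For $\varphi\in C_c(\R^3;\R^3)$, the change of variables $x=S_\theta y$ gives
\[
\int_{\R^3}\vec\omega_\ve(x,0)\cdot\varphi(x)\,dx
=4c\int_\C W_\ve(y)\Big(\int_\R\varphi(S_\theta y)\cdot\partial_\theta S_\theta y\,d\theta\Big)dy .
\]
The inner integral is a continuous function of $y$. At $y=\zeta^{j-1}R$ it equals $\int_{\Gamma_j(0)}\varphi\cdot{\bf t}\,ds$, because $S_\theta(\zeta^{j-1}R)=Q_{2\pi(j-1)/k}\,\gamma(m\theta,0)$. So \eqref{conv} follows from \eqref{planar}, and both theorems are proved.

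Finally, we justify Remark \ref{rem}. Replacing $(c,\ve)$ by $(\frac c{8\pi},\ve^{8\pi})$ in the construction does not change the speed $\frac{2c}m|\log\ve|$ in \eqref{solution}, and it divides the circulation by $8\pi$. The resulting family satisfies \eqref{rigid} for the original helix, and it satisfies \eqref{conv} with $c$ in place of $8\pi c$. \qed

\end{document}
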